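\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\id}{Id}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\RSHom}{\mathbf{R}\mathcal{H}\mathit{om}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\red}{\mathrm{red}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}

\title[The criterion for orthogonal sphericity]
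{A short proof of the criterion for orthogonal sphericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anno and Logvinenko gave a cohomological criterion for an object of
$D(Z\times X)$, orthogonal over $Z$, to define a spherical functor.
We prove it in the same generality, and in any characteristic, by three
substitutions into one exact triangle and an application of the Yoneda
lemma. No morphism of Fourier--Mukai kernels has to be computed.
We also correct the original account for non-reduced $Z$, where the
co-twist can involve a non-trivial automorphism of $Z$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety. Seidel and Thomas \cite{ST}
attached an autoequivalence of $D(X)$ to each object $E$ with
$\RHom(E,E)\simeq k\oplus k[-\dim X]$ and $E\otimes\omega_X\simeq E$.
Their construction was extended to fibred subvarieties by Horja
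\cite{Hor}, and to families over an artinian base by Toda \cite{Tod}.

Anno and Logvinenko \cite{AL16} treated families over an arbitrary base
$Z$, with no smoothness assumption on $Z$ or $X$. A family is a perfect
object $E\in D(Z\times X)$. It is \emph{orthogonal over $Z$} if there are
no $\mathrm{Ext}$'s between its fibres $E_p$ at distinct points of $Z$.
Let $S\colon D(Z)\to D(X)$ be the Fourier--Mukai transform with kernel
$E$, let $L$ and $R$ be its adjoints, and let $C$ be the cone of the unit
$\id\to RS$. The family is \emph{spherical over $Z$} if the co-twist
$F_E=C[-1]$ is an autoequivalence and the natural transformation
$R\to CL$ is an isomorphism. The purpose of this paper is to give a short
proof of their main result, \cite[Theorem 3.1]{AL16}.

\begin{theorem*}[Theorem \ref{thm-main}]
Let $Z$ and $X$ be separated schemes of finite type over an algebraically
closed field $k$. Suppose that $E\in D(Z\times X)$ is perfect, is
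orthogonal over $Z$, and has support proper over $Z$ and over $X$.
Then $E$ is spherical over $Z$ if and only if both of the following hold.
\begin{enumerate}
\item At each closed point $p\in Z$ with $E_p\neq0$, the natural morphism
$\pi_{X*}E\to E_p$ is non-zero and there is an integer $d_p$ with
\[ \RHom_X(\pi_{X*}E,E_p)\simeq k\oplus k[d_p]. \]
\item The canonical morphism
\[ \alpha\colon E^\vee\otimes\pi_X^!\cO_X\longrightarrow
(\sigma\times\id)_*\bigl(E^\vee\otimes\pi_Z^!\cL_E\bigr) \]
is an isomorphism.
\end{enumerate}
\end{theorem*}

As in \cite{AL16}, condition (2) is read in the presence of (1), the
object $\cL_E$ is an explicit cone (Definition \ref{defn-LE}), and
$\alpha$ is the morphism of kernels underlying $R\to CL$.

The automorphism $\sigma$ of $Z$ is determined by the co-twist and is the
identity on $Z_\red$. It is missing from \cite{AL16}, where the kernel of
$C$ is asserted to be $\Delta_*\cL_E$ and $\alpha$ is defined by means of
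that assertion. Whenever the assertion is true, and in particular
whenever $Z$ is reduced, we have $\sigma=\id$ and the two statements
coincide. In general the kernel lives on the graph of $\sigma$, which
equals the diagonal only as a set. The Appendix exhibits an orthogonally
spherical $E$ for which $E^\vee\otimes\pi_X^!\cO_X$ and
$E^\vee\otimes\pi_Z^!\cL_E$ are not isomorphic. So $\sigma$ cannot be left
out. The results of \cite[\S4]{AL16} concern reduced $Z$ and are not
affected by this correction.

The original proof works with an explicit formula for the unit
$\id\to RS$ on kernels. It compares that formula with the definition of
$\cL_E$ by relative duality and several compatibility lemmas
\cite[Lemmas 2.1 and 3.8]{AL16}, computes supports by base change, and
finishes with semicontinuity and two spectral sequence arguments.
We use only the universal property of the unit. It gives, for all
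$A,B\in D(Z)$, an exact triangle
\begin{equation}\label{eqn-triangle}
\RHom_Z(A,B)\xrightarrow{\ S\ }\RHom_X(SA,SB)\longrightarrow\RHom_Z(A,CB).
\end{equation}
Since $S\cO_p=E_p$ and $S\cO_Z=\pi_{X*}E$, we can argue as follows.
\begin{itemize}
\item For $(A,B)=(\cO_q,\cO_p)$, orthogonality says that $C\cO_p$ is
supported at $p$.
\item For $(A,B)=(\cO_Z,\cO_p)$, condition (1) says that $C\cO_p$ has
length one. Hence $C\simeq\sigma_*(\cL\otimes-)$ for an invertible object
$\cL$ and an endomorphism $\sigma$ of $Z$.
\item For $(A,B)=(\cO_p,\cL^{-1}\otimes\omega_Z)$, with $\omega_Z$ the
dualizing complex, the triangle shows that $\sigma_*\cO_Z$ is perfect.
This forces $\sigma$ to be invertible.
\end{itemize}
The third substitution is needed only for non-reduced $Z$. Finally, the
Yoneda lemma gives $\cL\simeq\cL_E$.

The closest earlier idea is a remark of Addington \cite[\S1.2]{Add}, who
reads Toda's hypothesis over an artinian base as a computation of
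$RS\cO_p$. The group $\Hom(S\cO_Z,S\cO_p)$ also appears in the criterion
for full faithfulness of Hern\'andez Ruip\'erez, L\'opez Mart\'in and
Sancho de Salas \cite{HLS}. Like \cite{AL16}, we test the co-twist on
skyscraper sheaves, and we use two familiar arguments to do so: the
recognition of point sheaves due to Bondal and Orlov \cite{BO}, and the
passage from points to a graph, cf.\
\cite[Lemma 4.5 and Corollary 5.23]{Huy}. Both are proved below.
The simplified treatments of spherical functors by Addington \cite{Add}
and Meachan \cite{Mea} address a different step. They assume that the
co-twist is invertible and deduce that the twist is. We do not use them.

Section \ref{sec-prelim} recalls the definitions and proves two
elementary lemmas. Section \ref{sec-main} proves the theorem, and the
Appendix contains the example.

\section{Preliminaries}\label{sec-prelim}

\emph{Notation:} Schemes are separated and of finite type over an
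algebraically closed field $k$. A \emph{point} means a closed point $p$,
with inclusion $\iota_p$ and skyscraper sheaf $\cO_p$. We write $D(Y)$
for the bounded derived category of coherent sheaves on $Y$, and all
functors are derived. An object is \emph{invertible} if it is a shifted
line bundle on each connected component. The projections from
$Z\times X$ are $\pi_Z,\pi_X$, and those from $Z\times Z$ are
$\pi_1,\pi_2$.

\subsection{Fibres, duality and perfect objects}\label{sec-standard}

Let $M\in D(Y)$. The ranks in a minimal free resolution of the stalk of
$M$ at $p$ are the dimensions of the cohomology groups of $\iota_p^*M$.
Thus $\iota_p^*M=0$ if and only if $p\notin\Supp M$, and
$\iota_p^*M\simeq k[d]$ if and only if $M\simeq\cO_Y[d]$ near $p$.
Likewise $\iota_p^*M$ is bounded if and only if $M$ is perfect near $p$.

Let $\omega_Y$ be the dualizing complex of $Y$ over $k$ and put
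$\DD=\RSHom(-,\omega_Y)$. This is a contravariant involution of $D(Y)$
which preserves supports and commutes with finite pushforwards
\cite{Har}. In particular $\DD\cO_p\simeq\cO_p$, so
\begin{equation}\label{eqn-duality}
\RHom(\cO_p,\DD M)\simeq\RHom(M,\cO_p)\simeq(\iota_p^*M)^*.
\end{equation}
Replacing $M$ by $\DD M$ we see that
\begin{equation}\label{eqn-support}
p\in\Supp M\iff\RHom(\cO_p,M)\neq0.
\end{equation}

We need two standard facts on perfect objects. First, if $f$ is flat and
$P$ is perfect with support proper over the target of $f$, then $f_*P$ is
perfect. Indeed, it is coherent by properness and has finite
Tor-dimension by the projection formula. Second, a complex with
quasi-coherent cohomology vanishes if all morphisms to it from perfect
objects vanish \cite[Proposition 2.5]{Nee}.

\subsection{Co-twists and spherical functors}\label{sec-cotwists}

From now on $E\in D(Z\times X)$ is perfect, with support proper over $Z$
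and $X$, and
\[ S=\pi_{X*}(E\otimes\pi_Z^*-)\colon D(Z)\to D(X). \]
Its right and left adjoints $R$ and $L$ are the transforms with kernels
$E^\vee\otimes\pi_X^!\cO_X$ and $E^\vee\otimes\pi_Z^!\cO_Z$
\cite{AL12}. We allow $L$ to take unbounded values, as it may when $X$ is
not Gorenstein. Let $Q\in D(Z\times Z)$ be the convolution of the kernels
of $S$ and $R$, so that $RS=\pi_{2*}(Q\otimes\pi_1^*-)$.

To define the co-twist and $\alpha$, and hence to state the theorem, one
fixes morphisms of kernels which induce the units $\id\to RS$ and
$\id\to SL$. A choice is made in \cite[\S2.2]{AL16}, and a general
construction by DG-enhancements is given in \cite{AL17}. Our proof
applies to every choice. Denote the first of these morphisms by $\eta$
and complete it to an exact triangle
\[ \Delta_*\cO_Z\xrightarrow{\ \eta\ }Q\longrightarrow K \]
in $D(Z\times Z)$. Put $C=\pi_{2*}(K\otimes\pi_1^*-)$. For $B\in D(Z)$
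there is an exact triangle $B\to RSB\to CB$, so $C$ preserves $D(Z)$.
Applying $\RHom(A,-)$ and the adjunction gives \eqref{eqn-triangle}.

\begin{defn}[{\cite[Definition 3.4]{AL16}}]\label{defn-spherical}
The \emph{co-twist} is $F_E=C[-1]$. We call $E$ \emph{spherical over $Z$}
if $F_E$ is an autoequivalence of $D(Z)$ and the composition
$\chi\colon R\to RSL\to CL$ is an isomorphism.
\end{defn}

\subsection{Miscellaneous}

\begin{lemma}\label{lem-point}
Let $M\in D(Y)$ have support contained in a point $p$.
\begin{enumerate}
\item If $\RG(M)=0$ then $M=0$. If $\RG(M)\simeq k[d]$ then
$M\simeq\cO_p[d]$.
\item If $\Hom(M,M)=k$ and $\Hom(M,M[i])=0$ for $i<0$, then $M$ is a
shift of $\cO_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\dim H^i(Y,M)$ is the length of $\cH^i(M)$.
For (2), let $a\le b$ be the least and greatest degrees in which $M$ has
cohomology. A non-zero sheaf of finite length at $p$ has $\cO_p$ both as
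a quotient and as a subsheaf. So there is a morphism
\[ M\to\cH^b(M)[-b]\to\cO_p[-b]\to\cH^a(M)[-b]\to M[a-b] \]
which is non-zero on $\cH^b$. Therefore $a=b$ and this morphism is a
non-zero scalar. Thus $M$ is a non-zero direct summand of $\cO_p[-b]$.
\end{proof}

\begin{lemma}\label{lem-auto}
Let $\sigma\colon Y\to Y$ be a $k$-morphism which fixes every point. Then
$\sigma$ is finite and is the identity on $Y_\red$. If $\sigma_*\cO_Y$ is
perfect, then $\sigma$ is an automorphism.
\end{lemma}

\begin{proof}
A morphism $Y_\red\to Y$ is determined by its values on points, so
$\sigma$ is the identity on $Y_\red$. In particular it is affine. The
$\cO_Y$-modules $\cO_Y$ and $\sigma_*\cO_Y$ have the same underlying sheaf
of abelian groups. The powers of the nilradical give a finite filtration
of each, and the subquotients agree as $\cO_Y$-modules. Hence
$\sigma_*\cO_Y$ is coherent and $\sigma$ is finite.

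Depth is computed by local cohomology, which depends only on the sheaf of
abelian groups. So the two modules have the same depth at every point.
If $\sigma_*\cO_Y$ is perfect, the Auslander--Buchsbaum formula
\cite[Theorem 1.3.3]{BH} gives, at every point,
\[ \operatorname{pd}\sigma_*\cO_Y
=\operatorname{depth}\cO_Y-\operatorname{depth}\sigma_*\cO_Y=0. \]
Thus $\sigma_*\cO_Y$ is locally free. By the filtrations it has the same
length as $\cO_Y$ at the generic point of each irreducible component, so
its rank is one. An algebra which is locally free of rank one is
generated as a module by $1$. Hence $\cO_Y\to\sigma_*\cO_Y$ is an
isomorphism.
\end{proof}

\section{Orthogonally spherical objects}\label{sec-main}

\subsection{Orthogonal objects and the object $\cL_E$}

The \emph{fibre} $E_p\in D(X)$ is the restriction of $E$ to
$\{p\}\times X$, so $E_p\simeq S\cO_p$. It is perfect. The object $E$ is
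\emph{orthogonal over $Z$} if $\RHom(E_q,E_p)=0$ for all points
$p\neq q$.

Put $G=\pi_{X*}E=S\cO_Z$ and let $c\colon\pi_X^*G\to E$ be the adjunction
co-unit.

\begin{defn}[{\cite[\S3.3]{AL16}}]\label{defn-LE}
The \emph{natural morphism} $r_p\colon G\to E_p$ is the restriction of
$c$ to $\{p\}\times X$. The object $\cL_E$ is the cone of the morphism
\[ s\colon\cO_Z\longrightarrow V:=\pi_{Z*}\RSHom(\pi_X^*G,E) \]
given by the element $c\in\Hom(\pi_X^*G,E)=H^0(Z,V)$.
\end{defn}

By \S\ref{sec-standard} the object $G$ is perfect, and therefore so are
$V$ and $\cL_E$.

\subsection{The cohomological criterion}

\begin{prps}\label{prps-cotwist}
Let $E$ be orthogonal over $Z$. The following are equivalent:
\begin{enumerate}
\item[(a)] For every point $p$ with $E_p\neq0$, we have $r_p\neq0$ and
$\RHom(G,E_p)\simeq k\oplus k[d_p]$ for some $d_p\in\mathbb Z$.
\item[(b)] For every point $p$, the object $C\cO_p$ is a shift of $\cO_p$.
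\item[(c)] The object $\cL_E$ is invertible.
\item[(d)] The co-twist $F_E$ is an autoequivalence of $D(Z)$.
\end{enumerate}
If they hold, there is an automorphism $\sigma$ of $Z$, equal to the
identity on $Z_\red$, such that
\begin{equation}\label{eqn-shape}
K\simeq(\id,\sigma)_*\cL_E
\qquad\text{and hence}\qquad
C\simeq\sigma_*(\cL_E\otimes-).
\end{equation}
\end{prps}

We first relate $\cL_E$ to the kernel $K$.

\begin{lemma}\label{lem-yoneda}
There is an isomorphism $\cL_E\simeq\pi_{1*}K$.
\end{lemma}

\begin{proof}
For perfect $P\in D(Z)$, adjunction gives bijections, natural in $P$,
\begin{align*}
\Hom(P,V)
&\simeq\Hom(\pi_X^*G,\,E\otimes\pi_Z^*P^\vee)
\simeq\Hom(S\cO_Z,\,SP^\vee)\\
&\simeq\Hom(\cO_Z,\,RSP^\vee)
\simeq H^0(Z\times Z,\,Q\otimes\pi_1^*P^\vee)
\simeq\Hom(P,\pi_{1*}Q).
\end{align*}
Since $V$ is itself perfect, the Yoneda lemma shows that the composite is
induced by a morphism $\theta\colon V\to\pi_{1*}Q$. No perfect object maps
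non-trivially to the cone of $\theta$, so $\theta$ is an isomorphism.

Now take $P=\cO_Z$ and follow $s$ along the chain. It goes to $c$, then
to the identity of $S\cO_Z$, then to the unit $\cO_Z\to RS\cO_Z$. As
$\eta$ induces the unit, the next image is $\eta(1)\in H^0(Q)$, and the
last is $\pi_{1*}\eta$. Thus $\theta\circ s=\pi_{1*}\eta$, and the lemma
follows by taking cones.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prps-cotwist}]
Put $(A,B)=(\cO_q,\cO_p)$ in \eqref{eqn-triangle}, with $q\neq p$. The
first term vanishes, and so does the second by orthogonality. Hence the
third vanishes, and \eqref{eqn-support} gives
\begin{equation}\label{eqn-supp-C}
\Supp C\cO_p\subseteq\{p\}.
\end{equation}
By Lemma \ref{lem-point}(1), condition (b) therefore says that
$\RG(C\cO_p)$ has total dimension one for all $p$.

\smallskip
(a)$\Leftrightarrow$(b): Put $(A,B)=(\cO_Z,\cO_p)$ in
\eqref{eqn-triangle}. We obtain an exact triangle
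\[ k\xrightarrow{\ u\ }\RHom(G,E_p)\longrightarrow\RG(C\cO_p),
\qquad u(1)=S(\cO_Z\to\cO_p). \]
Its third term has dimension one in exactly two cases: when the middle
term is zero, and when the middle term is $k\oplus k[d_p]$ for some $d_p$
and $u\neq0$.

The first case occurs if and only if $E_p=0$. Indeed, the middle term is
$\RG(RS\cO_p)$, and $RS\cO_p$ is supported in $\{p\}$ by
\eqref{eqn-supp-C}. If the middle term vanishes then $RS\cO_p=0$, and so
$\Hom(E_p,E_p)=\Hom(\cO_p,RS\cO_p)=0$. The converse is clear.

It remains to see that $u\neq0$ if and only if $r_p\neq0$. Let $j$ be the
inclusion of $\{p\}\times X$. The composition
\[ \pi_X^*G\xrightarrow{\ c\ }E\longrightarrow
j_*j^*E=E\otimes\pi_Z^*\cO_p \]
corresponds to $u(1)$ under the adjunction $\pi_X^*\dashv\pi_{X*}$, and
to $r_p$ under the adjunction $j^*\dashv j_*$. So these two vanish
together.

\smallskip
(b)$\Leftrightarrow$(c): The projection formula and Lemma
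\ref{lem-yoneda} give
\[ \RG(C\cO_p)\simeq\RG(K\otimes\pi_1^*\cO_p)\simeq\iota_p^*\cL_E. \]
By \S\ref{sec-standard}, these all have dimension one if and only if
$\cL_E$ is invertible.

\smallskip
(d)$\Rightarrow$(b): An equivalence preserves $\mathrm{Ext}$ groups, so
Lemma \ref{lem-point}(2) applies to $C\cO_p$.

\smallskip
(c)$\Rightarrow$(d) and \eqref{eqn-shape}: The fibre of $K$ at a point
$(p,q)$ is $\iota_q^*C\cO_p$. By \eqref{eqn-supp-C}, $K$ is
set-theoretically supported on the diagonal. We may thus treat the
connected components of $Z$ one at a time. On sheaves supported on the
diagonal, $\pi_{1*}$ is exact and faithful. By Lemma \ref{lem-yoneda},
$K$ is therefore a shift of a sheaf $\cK$ such that $\pi_{1*}\cK$ is a
line bundle.

As sheaves of vector spaces, $\pi_{1*}\cK$ and $\pi_{2*}\cK$ coincide.
The second action of $\cO_Z$ on this sheaf commutes with the first, so it
is given by a homomorphism of $k$-algebras
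\[ \varphi\colon\cO_Z\to
\mathcal{E}\mathit{nd}_{\cO_Z}(\pi_{1*}\cK)=\cO_Z. \]
For an affine open $U\subseteq Z$, this says that $\cK|_{U\times U}$ is
the pushforward of the line bundle $(\pi_{1*}\cK)|_U$ along the graph of
$\Spec\varphi(U)\colon U\to U$. These maps glue to a morphism
$\sigma\colon Z\to Z$ for which \eqref{eqn-shape} holds. Its graph is the
support of $K$, so $\sigma$ fixes every point. By Lemma \ref{lem-auto} it
is finite and is the identity on $Z_\red$. If $Z$ is reduced, we are done.

In general, put $(A,B)=(\cO_p,\DD\cL_E)$ in \eqref{eqn-triangle}. Then
$B\simeq\cL_E^{-1}\otimes\omega_Z$, so
$CB\simeq\sigma_*\omega_Z\simeq\DD(\sigma_*\cO_Z)$. By
\eqref{eqn-duality} the triangle becomes
\[ (\iota_p^*\cL_E)^*\longrightarrow\RHom(E_p,SB)\longrightarrow
(\iota_p^*\sigma_*\cO_Z)^*. \]
The first term has dimension one. The second is bounded, because $E_p$ is
perfect and $SB$ is bounded. So the third is bounded for every $p$, that
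is, $\sigma_*\cO_Z$ is perfect. By Lemma \ref{lem-auto}, $\sigma$ is an
automorphism, and by \eqref{eqn-shape} the functor $C=F_E[1]$ is an
autoequivalence.
\end{proof}

Note that $\sigma$ is determined by $K$, since its graph is the
scheme-theoretic support of the cohomology of $K$. In particular,
$K\simeq\Delta_*\cL_E$ if and only if $\sigma=\id$.

\subsection{The canonical morphism $\alpha$}

Suppose that the conditions of Proposition \ref{prps-cotwist} hold, and
fix an isomorphism of kernels \eqref{eqn-shape}. Since $\cL_E$ is
invertible, $\pi_Z^!\cO_Z\otimes\pi_Z^*\cL_E\simeq\pi_Z^!\cL_E$. The kernel
of $CL$ is therefore $(\sigma\times\id)_*(E^\vee\otimes\pi_Z^!\cL_E)$.
Both arrows in $\chi\colon R\to RSL\to CL$ come from the morphisms of
kernels fixed in \S\ref{sec-cotwists}.

\begin{defn}[{cf.\ \cite[Definition 3.11]{AL16}}]\label{defn-alpha}
The \emph{canonical morphism}
\[ \alpha\colon E^\vee\otimes\pi_X^!\cO_X\longrightarrow
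(\sigma\times\id)_*\bigl(E^\vee\otimes\pi_Z^!\cL_E\bigr) \]
is the resulting morphism of kernels which induces $\chi$.
\end{defn}

\begin{theorem}\label{thm-main}
Let $E\in D(Z\times X)$ be perfect and orthogonal over $Z$, with support
proper over $Z$ and $X$. Then $E$ is spherical over $Z$ if and only if:
\begin{enumerate}
\item for every point $p$ with $E_p\neq0$, we have $r_p\neq0$ and
$\RHom(\pi_{X*}E,E_p)\simeq k\oplus k[d_p]$ for some $d_p\in\mathbb Z$;
\item the canonical morphism $\alpha$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prps-cotwist}, $F_E$ is an autoequivalence if and only
if (1) holds. Assume that it does. If $\alpha$ is an isomorphism, then so
is $\chi$. Conversely, the value of $\chi$ on $\cO_x$ is the restriction of
$\alpha$ to $Z\times\{x\}$. So if $\chi$ is an isomorphism, the cone of
$\alpha$ is an object of $D(Z\times X)$ whose fibre at every point is zero.
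By \S\ref{sec-standard} this cone vanishes.
\end{proof}

\appendix
\section{An example}

We show that $\sigma$ cannot be dropped from the theorem. Nothing above
depends on this. The example is a non-reduced analogue of a double cover,
for which the covering involution is known to enter the twist
\cite[\S1.2]{Add}. Automorphisms also occur in co-twists for DG-algebras,
see \cite[Theorem C]{Zha}.

Assume that $\operatorname{char}k\neq2$. Let $X$ be an elliptic curve,
$\Lambda=k[\epsilon]/(\epsilon^2)$ and $Z=X\times\Spec\Lambda$. Let
$f\colon Z\to X$ be the projection, $\gamma\colon Z\to Z\times X$ its
graph, and $\tau$ the involution $\epsilon\mapsto-\epsilon$ of $Z$. The
line bundles on $Z$ which are trivial on $Z_\red$ form the group
$H^1(X,\cO_X)\simeq k$, on which $\tau$ acts by $-1$. Choose a non-trivial
one, $M$. Then $\tau^*M\simeq M^{-1}\not\simeq M$.

Put $E=\gamma_*M$, so that $S=f_*(M\otimes-)$. The graph is a Cartier
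divisor with trivial normal bundle. Hence $E$ is perfect and
$E^\vee\simeq\gamma_*M^{-1}[-1]$. The fibres of $E$ are the sheaves
$\cO_{f(p)}$, so $E$ is orthogonal over $Z$.

Consider first the functor $f_*$. Its left and right adjoints are
$\Lambda\otimes_k-$ and $\Hom_k(\Lambda,k)\otimes_k-$. The unit
$\id\to f^!f_*$ is induced by the inclusion of bimodules
$\Lambda\subset\End_k(\Lambda)$. As the kernel of $f^!f_*$ is a sheaf, this
is the only lift of the unit to kernels. Define
$\partial\in\End_k(\Lambda)$ by $\partial(a+b\epsilon)=b$. Then
\[ \epsilon\partial+\partial\epsilon=1,\qquad
\End_k(\Lambda)=\Lambda\oplus\partial\Lambda,\qquad
\partial\Lambda=\Hom_k(\Lambda,k\cdot1). \]
So the bimodule $\End_k(\Lambda)/\Lambda$ is free of rank one on either
side, with generator $\partial$ and $\epsilon\partial=-\partial\epsilon$.
The cone of the unit is therefore $\tau_*$. The transformation $\chi$ is
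induced by the map $\Hom_k(\Lambda,k\cdot1)\to\End_k(\Lambda)/\Lambda$,
which is bijective. Thus $f_*$ is spherical.

Precomposing with the equivalence $M\otimes-$ preserves sphericity and
conjugates the co-twist. Hence $E$ is spherical over $Z$, and on the level
of kernels
\[ C\simeq M^{-1}\otimes\tau_*(M\otimes-)\simeq\tau_*(M^{2}\otimes-). \]
So $\sigma=\tau$ and $\cL_E\simeq M^2$. Both $\pi_X^!\cO_X$ and
$\pi_Z^!\cO_Z$ are isomorphic to $\cO_{Z\times X}[1]$, whence
\[ E^\vee\otimes\pi_X^!\cO_X\simeq\gamma_*M^{-1},\qquad
E^\vee\otimes\pi_Z^!\cL_E\simeq\gamma_*M. \]
These two objects are not isomorphic. The functor $(\tau\times\id)_*$ takes
the second to the first, in agreement with Theorem \ref{thm-main}.

\end{document}
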